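\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\mathbf e}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\diag}{diag}

\title[Flag minors and Hessenberg varieties]
{Flag minors and the automorphism group of regular semisimple Hessenberg varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Masuda, Sato, and Zeng showed that, apart from the full flag variety, every connected regular semisimple Hessenberg variety of type A has the diagonal torus as its connected automorphism group.
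We give a short proof, which finds all global vector fields by applying them to the minors of a unitriangular matrix.
\end{abstract}
\maketitle

\section{Introduction}
A Hessenberg variety is the set of complete flags that a given matrix moves by at most a prescribed amount.
For an $n\times n$ matrix $S$ and a weakly increasing function $h$ from $[n]=\{1,\dots,n\}$ to itself with $h(i)\ge i$, it is
\[
	\Hess(S,h)=\{F_\bullet\in\Fl(\C^n)\mid SF_i\subseteq F_{h(i)}\text{ for all }i\}.
\]
We take $S$ diagonal with distinct eigenvalues, which is the regular semisimple case.
By the work of De Mari, Procesi, and Shayman \cite{DMPS}, the variety is then smooth, and it is connected when $h(i)>i$ for all $i<n$.
The connected examples range from the permutohedral toric variety, where $h=(2,3,\dots,n,n)$, to $\Fl(\C^n)$, where $h=(n,\dots,n)$.
The torus $\T=(\C^*)^n/\C^*$ acts on all of them.

Among these varieties, only $\Fl(\C^n)$ has a larger connected group of symmetries.
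For each of the others, the identity component of the automorphism group is
\begin{equation}\label{eq:main}
	\Aut^0(\Hess(S,h))=\T.
\end{equation}
In the toric case this follows from the work of Demazure \cite{Demazure}; see also \cite{BKN}.
Brosnan, Escobar, Hong, Lee, Lee, Mellit, and Sommers \cite{BEHLLMS} proved it in codimension one, together with its analogue in the other Lie types.
For general $h$, Jang, Kuroki, Masuda, Sato, and Zeng \cite{JKMSZ} identified the reductive part of the group with $\T$, using GKM graphs and the dot action on cohomology.
Masuda, Sato, and Zeng \cite{MSZ} then obtained \eqref{eq:main} by showing that the unipotent radical is trivial.
To do so, they solve the Hessenberg equations to get polynomial coordinates, detect invariant vector fields on a family of smaller flag varieties, and invoke the known automorphism groups of those flag varieties.

We prove \eqref{eq:main} without any of these steps and without the theorem of \cite{JKMSZ}.
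We quote only two facts: the variety is irreducible, and the Lie algebra of its automorphism group is its space of vector fields.

Represent a general point of the variety by a lower unitriangular matrix $g$.
The main observation is that every flag minor of $g$ is an eigenfunction of every $\T$-invariant vector field.
One identity for a $2\times2$ determinant then shows that such a field is determined by its eigenvalues on the $n-1$ subdiagonal entries of $g$, so it comes from $\Lie(\T)$.
A field of nonzero weight kills every matrix entry in a suitable chart except the lower left corner, and the condition $SF_1\subseteq F_{n-1}$ forces it to kill that entry too.

The separation into zero and nonzero weights is taken from \cite{MSZ}, as is the idea of adapting the chart to a nonzero weight.
Our Proposition~\ref{prop:nonzero} is a shortened form of \cite[Proposition~5.1]{MSZ}.
The new part is the treatment of weight zero, which has some relatives in earlier work.
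One-dimensional extremal weight spaces are used in the toric case in \cite{BKN}, and the computation of the toral rank in \cite{JKMSZ} also proceeds by induction from the simple roots.
Our determinant identity is a classical three-term Pl\"ucker relation, and propagating information along such relations is a familiar method in total positivity; see, for example, \cite{Boretsky}.

Sections~2 and~3 introduce weights, charts, and flag minors.
Sections~4 and~5 treat vector fields of zero and nonzero weight, respectively, and Section~6 combines the two cases.

\section{Setup and weights}
Fix $S=\diag(\lambda_1,\dots,\lambda_n)$ with the $\lambda_i$ distinct.
Let $X=\Hess(S,h)$, where $h(i)\ge i+1$ for $i<n$ and $h\ne(n,\dots,n)$.
This is a closed $\T$-stable subvariety of $\Fl(\C^n)$ with the following properties.
\begin{itemize}
	\item[(X1)] $X$ is irreducible, being smooth and connected \cite[Theorem~6 and Corollary~9]{DMPS}.
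	\item[(X2)] $X$ contains all permutation flags, since these are $S$-stable.
	\item[(X3)] Every flag in $X$ satisfies $SF_1\subseteq F_{n-1}$, since $h(1)<n$.
\end{itemize}

By a \emph{vector field} we mean a global $\C$-linear derivation of $\mathcal O_X$.
It acts on the function field $\C(X)$ and preserves the ring of regular functions of every nonempty open set.
For any complex projective variety $X$, the group $\Aut^0(X)$ is a connected algebraic group whose Lie algebra is the space of vector fields \cite[Lemma~3.4 and Theorem~3.7]{MO}.

Let $\e_1,\dots,\e_n$ be the standard basis vectors.
We write the characters of $\T$ as $t\mapsto t^\mu$, where $\mu\in\mathbb Z^n$ and $\sum_i\mu_i=0$.
A function $f\in\C(X)$ has \emph{weight} $\mu$ if $f(tx)=t^\mu f(x)$.
A vector field $\xi$ has \emph{weight} $\chi$ if $t^*\circ\xi\circ(t^*)^{-1}=t^\chi\xi$, and it then sends functions of weight $\mu$ to functions of weight $\mu+\chi$.
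Since the vector fields form an algebraic representation of $\T$, each of them is a sum of weight vectors.

\section{Affine charts and flag minors}
An invertible matrix represents the flag whose $k$th subspace is spanned by its first $k$ columns.
Identify $w\in S_n$ with the matrix sending $\e_i$ to $\e_{w(i)}$.
The flags represented by matrices $wg^w$, with $g^w$ lower unitriangular, form the standard open affine space $U_w\subset\Fl(\C^n)$.
We regard the entries of $g^w$ as functions on $X\cap U_w$, which is dense in $X$ by (X1) and (X2).
The entries $g^w_{ij}$ with $i>j$ generate the ring
\[
	R_w=\mathcal O(X\cap U_w)\subset\C(X).
\]
In particular, a vector field that kills these entries for one $w$ is zero.
An element $t\in\T$ conjugates $g^w$ by $w^{-1}tw$, so $g^w_{ij}$ has weight $\e_{w(i)}-\e_{w(j)}$.

\begin{lemma}\label{lem:weights}
Let $f\in R_w$ be a nonzero function of weight $\mu$.
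\begin{enumerate}
	\item We have $\mu_{w(1)}\le0\le\mu_{w(n)}$.
	\item If $\mu=\e_{w(k+1)}-\e_{w(k)}$, then $f$ is a constant multiple of $g^w_{k+1,k}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $f$ is a linear combination of monomials of weight $\mu$ in the generators.
The inequalities in (1) hold for the weight of each generator, hence for the weight of each monomial.
For (2), put $\beta_l=\e_{w(l+1)}-\e_{w(l)}$.
These vectors are linearly independent, and $g^w_{ij}$ has weight $\beta_j+\dots+\beta_{i-1}$.
So $g^w_{k+1,k}$ is the only monomial of weight $\beta_k$.
\end{proof}

Write $g=g^{\id}$.
For a subset $I\subset[n]$ of size $k$, where $0<k<n$, the \emph{flag minor} $p_I\in\C(X)$ is the minor of $g$ with row set $I$ and column set $[k]$.
Since $g$ is lower unitriangular, $p_{[k]}=1$ and
\begin{align}
	p_{[j-1]\cup\{i\}}&=g_{ij} &&(i>j),\label{eq:entry}\\
	p_{[j-1]\cup\{j+1,i\}}&=g_{j+1,j}\,g_{i,j+1}-g_{ij} &&(i>j+1).\label{eq:minor}
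\end{align}

\begin{lemma}\label{lem:minors}
Every flag minor is a nonzero element of $\C(X)$.
If two $k$-element sets $I$ and $J$ differ by exchanging one element, then $p_J/p_I=\pm g^w_{k+1,k}$ for some $w\in S_n$.
\end{lemma}
\begin{proof}
Given $I$, and $J$ as in the statement, choose $w$ such that
\[
	I=\{w(1),\dots,w(k)\},\qquad J=\{w(1),\dots,w(k-1),w(k+1)\}.
\]
The matrices $g$ and $wg^w$ represent the same flag on a dense open subset of $X$.
Hence $w^{-1}g=g^wb$ for an invertible upper triangular matrix $b$ over $\C(X)$.
The $i$th row of $w^{-1}g$ is row $w(i)$ of $g$, so comparing minors in the first $k$ columns gives
\[
	p_I=\pm b_{11}\cdots b_{kk}\ne0,\qquad
	p_J=\pm g^w_{k+1,k}\,b_{11}\cdots b_{kk}.\qedhere
\]
\end{proof}

\section{Invariant vector fields}
\begin{lemma}\label{lem:eigen}
If $\xi$ is a vector field of weight zero, then $\xi p_I\in\C p_I$ for every flag minor $p_I$.
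\end{lemma}
\begin{proof}
For every $w$ and $k$, the function $\xi g^w_{k+1,k}$ lies in $R_w$ and has weight $\e_{w(k+1)}-\e_{w(k)}$.
Thus $g^w_{k+1,k}$ is an eigenfunction of $\xi$ by Lemma~\ref{lem:weights}(2).
Any $k$-element set $I$ is reached from $[k]$ by exchanging one element at a time, and $p_{[k]}=1$.
By Lemma~\ref{lem:minors}, $p_I$ is therefore a product of eigenfunctions, and the Leibniz rule applies.
\end{proof}

\begin{proposition}\label{prop:zero}
Every vector field $\xi$ of weight zero is induced by an element of $\Lie(\T)$.
\end{proposition}
\begin{proof}
By \eqref{eq:entry} and Lemma~\ref{lem:eigen}, $\xi$ multiplies each $g_{j+1,j}$ by a constant.
The field induced by $\diag(a_1,\dots,a_n)$ has weight zero and multiplies $g_{j+1,j}$ by $a_{j+1}-a_j$.
After subtracting such a field, we may assume that $\xi g_{j+1,j}=0$ for all $j$.
We show that $\xi g_{ij}=0$ for all $i>j$, by induction on $i-j$; this gives $\xi=0$.

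Let $i>j+1$.
By \eqref{eq:entry} and \eqref{eq:minor},
\[
	g_{j+1,j}\,g_{i,j+1}=p+q,
\]
where $p=g_{ij}$ and $q$ are flag minors.
The left side is nonzero by Lemma~\ref{lem:minors}, and $\xi$ kills it by induction.
By Lemma~\ref{lem:eigen}, $\xi p=cp$ and $\xi q=dq$ with $c,d\in\C$.
Therefore
\[
	0=(\xi-c)(\xi-d)(p+q)=cd\,(p+q),
\]
so $cd=0$.
Thus one of $\xi p$ and $\xi q$ is zero.
Their sum is zero, so both are, and $\xi g_{ij}=0$.
\end{proof}

\section{Nonexistence of vector fields of nonzero weight}
\begin{proposition}\label{prop:nonzero}
Every vector field $\xi$ of weight $\chi\ne0$ is zero.
\end{proposition}
\begin{proof}
The entries of $\chi$ sum to zero, so we can choose $w\in S_n$ with $\chi_{w(1)}>0>\chi_{w(n)}$.
Put $u=g^w$.
For $i>j$, the function $\xi u_{ij}\in R_w$ has weight $\mu=\chi+\e_{w(i)}-\e_{w(j)}$.
If $j\ne1$, then $\mu_{w(1)}>0$, and if $i\ne n$, then $\mu_{w(n)}<0$.
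In either case $\xi u_{ij}=0$ by Lemma~\ref{lem:weights}(1).
Letting $\xi$ act on matrices entrywise, we therefore have $\xi u=fE$, where $f\in R_w$ and $E$ is the matrix unit in position $(n,1)$.

Put $D=w^{-1}Sw=\diag(\lambda_{w(1)},\dots,\lambda_{w(n)})$.
The lower triangular matrix $A=u^{-1}Du$ expresses $S$ in the basis of columns of $wu$, so (X3) says that $A_{n1}=0$.
Since $u^{-1}E=E$, $DE=\lambda_{w(n)}E$, and $EA=\lambda_{w(1)}E$, applying $\xi$ to $uA=Du$ gives
\[
	\xi A=f\,u^{-1}(DE-EA)=(\lambda_{w(n)}-\lambda_{w(1)})fE.
\]
The $(n,1)$ entry on the left is zero and the $\lambda_i$ are distinct, so $f=0$.
Hence $\xi u=0$, and $\xi=0$.
\end{proof}

\section{Main theorem}
\begin{theorem}[{Masuda--Sato--Zeng \cite[Theorem~6.1]{MSZ}}]\label{thm:main}
Let $X=\Hess(S,h)$, where $S$ is diagonal with $n$ distinct eigenvalues, $h(i)\ge i+1$ for all $i<n$, and $h\ne(n,\dots,n)$.
Then the action of $\T$ on $X$ is effective, and
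\[
	\Aut^0(X)=\T\cong(\C^*)^{n-1}.
\]
\end{theorem}
\begin{proof}
Pullback by $t\in\T$ multiplies $g_{j+1,j}$ by $t_{j+1}/t_j$, and these functions are nonzero by \eqref{eq:entry} and Lemma~\ref{lem:minors}.
So $\T$ acts effectively and is a closed subgroup of $\Aut^0(X)$.
By Propositions~\ref{prop:zero} and~\ref{prop:nonzero}, the two groups have the same Lie algebra.
As $\Aut^0(X)$ is connected, they are equal.
\end{proof}

\begin{remark}
Smoothness served only to establish (X1), and the function $h$ entered only through (X1)--(X3).
The same proof thus gives $\Aut^0(X)=\T$ for every closed $\T$-stable subvariety $X\subset\Fl(\C^n)$ with these three properties, whether or not it is smooth.
Proposition~\ref{prop:zero} needs only (X1) and (X2).
\end{remark}

\end{document}
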